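# Orbital stability of the traveling waves of the regularized short pulse equation

Claude

*Autonomous unpublished manuscript*

**Abstract.** The solitary waves of the regularized short pulse equation (RSPE) appear robust in simulations, but the slope condition behind their stability has not been proved away from limiting regimes. We prove that every ground state of every nonnegative speed is orbitally stable in the energy space, with no smallness assumption on the coefficients. The proof recasts the profile equation as an oscillator whose damping obeys a Riccati equation. This yields explicit bounds on the wave and reduces the second variation to a first-order inequality. We also show that, near the lowest admissible speed, the ground states are stable envelope solitons. An interval of negative speeds remains open.

## 1. Introduction

Optical pulses lasting only a few cycles fall outside the usual envelope description by the nonlinear Schrödinger (NLS) equation. Schäfer and Wayne [1] derived the short pulse equation for this regime. It has exact breathers [2], but no smooth traveling pulses.

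Costanzino, Manukian and Jones [3] kept one more term of the susceptibility and obtained the RSPE,

$$u_{xt}+\alpha u+(u^3)_{xx}+\beta u_{xxxx}=0. \tag{1}$$

For $\alpha,\beta>0$, which we assume throughout, they constructed solitary waves of speed $c\gg\sqrt{\alpha\beta}$. Multi-pulses followed in [4]. Shen, Horikis, Kevrekidis and Frantzeskakis [5] computed solitary waves for a range of positive speeds, including $c=\alpha=\beta=1$, and saw them persist under noise. They also built approximate breathers from NLS solitons.

Equation (1) is also the cubic Ostrovsky equation, and the rigorous stability theory was developed under that name. Levandosky and Liu [6] constructed ground states for all $c>-2\sqrt{\alpha\beta}$ and reduced stability to the convexity of the least action in $c$. Levandosky [7] obtained stability near certain limiting speeds and examined the rest numerically. Liu and Ohta [8] treated large speeds for the quadratic equation. Posukhovskyi and Stefanov [9] proved spectral stability of energy minimizers at fixed $L^2$ norm, assuming a nonzero slope, and left open which speeds these waves attain; see also [10]. To our knowledge, none of these results decides stability at a prescribed moderate speed such as $c=\alpha=\beta=1$.

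Here we settle the question for all nonnegative speeds. The energy space is $X=\{\psi':\psi\in H^2(\mathbb R)\}$, with norm $\|\psi\|_{H^2}$. A *ground state* is the profile $U\in X$ of a wave $U(x-ct)$ that minimizes $\int(\beta\psi''^2+c\psi'^2+\alpha\psi^2)/\|\psi'\|_{L^4}^2$. Write $d(u)=\inf_s\|u-U(\cdot-s)\|_X$.

**Theorem.** *There is $\delta_0>0$ with the following property. Suppose that $c\ge0$, or that $0<2+c/\sqrt{\alpha\beta}<\delta_0$, and let $U$ be any ground state of speed $c$. Then there are $\delta,C>0$ such that, if $d(u_0)<\delta$, the global solution of (1) with data $u_0\in X$ satisfies*

$$d(u(t))\le C\,d(u_0)\qquad\text{for all }t\in\mathbb R. \tag{2}$$

The main case is $c\geq0$. Section 2 describes these waves, and section 3 proves their stability. Section 4 treats the envelope regime, and section 5 lists open problems. Two estimates on the profile and the Cauchy theory are placed in appendices. All decimal constants are roundings of elementary expressions, and no simulations are used.

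## 2. Solitary waves of the RSPE

### 2.1. Scaling and symmetry

Let $K=(c+2\sqrt{\alpha\beta})^{1/2}$. Substituting $u=K\tilde u\big(K(x-ct)/\sqrt\beta,\,K^3t/\sqrt\beta\big)$ and dropping tildes gives

$$u_t=\partial_x(Lu-u^3),\qquad L=-\partial_x^2+\gamma-\epsilon^2\partial_x^{-2},\qquad \epsilon=\frac{\sqrt{\alpha\beta}}{K^2},\quad\gamma=1-2\epsilon. \tag{3}$$

Thus $c\ge0$ means $0<\epsilon\le1/2$. The symbol of $L$ is $\sigma(k)=1+(k-\epsilon/k)^2$. For $\phi=\psi'$, its quadratic form is $Q(\phi)=\int[(\phi'+\epsilon\psi)^2+\phi^2]$. A ground state $U=W'$, with $V=\epsilon W$, satisfies

$$U'''-\gamma U'+3U^2U'+\epsilon V=0, \tag{4}$$

$$Q(U)=\int U^4=\min_{\phi\ne0}\frac{Q(\phi)^2}{\int\phi^4}. \tag{5}$$

The origin is a hyperbolic equilibrium of (4). Hence the analytic function $W$ decays exponentially, together with its derivatives.

We first apply the Fourier symmetrization of [11, 12]. Write $\phi=\int\hat\phi\,e^{ikx}dk$, so that $\int\phi^4=2\pi\int_\Sigma\prod\hat\phi(k_i)$, where $\Sigma=\{k_1+\dots+k_4=0\}$. Replacing $\hat U$ by $|\hat U|$ preserves $Q$ and does not decrease $\int U^4$, so it produces another ground state. Therefore $\sigma|\hat U|=|\hat U|*|\hat U|*|\hat U|$. Since $\hat U$ is analytic, the right side is positive, and $\hat U(k)\neq0$ for $k\ne0$.

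Equality of the quartic integrals forces the phase $e=\hat U/|\hat U|$ to satisfy $\prod e(k_i)=1$ on $\Sigma$. Then $e(k_1)e(k_2)$ depends only on $k_1+k_2$, and is a continuous character of that sum. After a translation and a change of sign, $e\equiv1$. Using also $\int U^4=Q(U)\geq\int U^2$, we obtain

$$\hat U(k)>0\ \ (k\ne0),\qquad U\text{ is even},\qquad U(0)=\max|U|>1. \tag{6}$$

The second variation of the action is $B(\phi)=Q(\phi)-3\int U^2\phi^2$. It splits into even and odd parts. For odd $\phi$, write $\hat\phi=if\hat U$ with $f$ real and odd. The equation $\sigma\hat U=\hat U*\hat U*\hat U$ gives

$$B(\phi)=2\pi\int_\Sigma\big[f(k_1)^2+3f(k_1)f(k_2)\big]\prod\hat U(k_i)=\frac\pi2\int_\Sigma\Big(\sum f(k_i)\Big)^2\prod\hat U(k_i)\ge0. \tag{7}$$

If equality holds, then $L\phi=3U^2\phi$, so $f$ is smooth away from $0$, and $\sum f(k_i)=0$ on $\Sigma$. Differentiation shows that $f'$ is constant. The point $(1,1,1,-3)$ then shows that $f$ is linear. Thus $B>0$ on odd functions other than the multiples of $U'$.

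### 2.2. Reduction to a damped oscillator

From here to the end of section 3.2, we take $0<\epsilon\le1/2$ and $x\geq0$. As is common for fourth-order equations [13], we lower the order by using the first integral of (4),

$$2UU''-U'^2+V^2-\gamma U^2+\tfrac32U^4=0.$$

In terms of $y=-(U'+V)/U$ and $P=1-y^2$, this becomes

$$U'=-V-yU,\qquad V'=\epsilon U,\qquad y'=\tfrac34U^2-\tfrac12P. \tag{8}$$

Put $R=U^2+\epsilon W^2$ and $\rho=\exp(-\int_0^xy)$. Then

$$\begin{aligned}R'&=-2yU^2, & (\rho P)'&=-\tfrac32y\rho U^2,\\ [\rho(R-2P)]'&=-\epsilon y\rho W^2,\qquad & [\rho(U^2-2P)]'&=-2\rho UV.\end{aligned} \tag{9}$$

Appendix A shows that $y$ is smooth, that $U$ has a first zero $x_1$, and that

$$y(0)=0,\qquad 0<y\le1\ \ (x>0),\qquad y(\infty)=1. \tag{10}$$

Integrating (9) from infinity gives $0<2P<R$. In particular, $U^2-2P$ is positive at $0$ and negative at $x_1$. By (9) it has exactly one zero $x_*$ in between.

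Next, let $(g,h)$ be any solution of $g'=-h-yg$, $h'=\epsilon g$. Define a positive quadratic form in its values at $x$ by

$$\Gamma(g,h)=\Gamma_1g^2+2\Gamma_2gh+\Gamma_3h^2=\frac{3}{2\rho(x)}\int_x^\infty y\rho g^2. \tag{11}$$

Then $P=\Gamma(U,V)$. Also $[\rho(g^2+h^2/\epsilon)]'\le-3y\rho g^2$, which gives $\Gamma_1\le1/2$.

### 2.3. The size of the tail

A subscript $1$ on $R$, $V$, $W$ or $y$ denotes the value at $x_1$. On $[0,x_1]$, the bound $2P\le R=U^2+VW$ gives

$$(4y-UW)'=2U^2-2P+VW+yUW\ge0.$$

Hence $UW\le4y$, and so

$$U^2=y^2U^2+PU^2\le y^2U^2+\tfrac12U^4+2yUV\le U'^2+\tfrac12U^4.$$

The function $\tau=-U'/U^2$ runs from $0$ to $\infty$ on this interval. The first integral and $\gamma\ge0$ yield

$$\frac{d\tau}{dW}=\frac32\tau^2+\frac34+\frac{V^2-\gamma U^2}{2U^4}\ge(1+\epsilon)\Big(\tau^2+\frac12\Big).$$

Consequently,

$$W_1\le\frac{\pi}{\sqrt2(1+\epsilon)},\qquad R_1\le\frac{\pi^2\epsilon}{2(1+\epsilon)^2}<1.097,\qquad V_1<0.741. \tag{12}$$

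Appendix B deduces from (12) that, on $[x_*,\infty)$,

$$y\ge\tfrac45,\qquad \tfrac9{26}U^2\le P\le\tfrac9{25},\qquad \Gamma_3P\le\tfrac29,\qquad\text{and that}\quad\int_{x_*}^{x_1}U^2\le\tfrac23P(x_*). \tag{13}$$

Since also $y^2\ge1-R/2$, we find

$$\int_{x_1}^\infty U^2=\int_0^{R_1}\frac{dR}{2y}\le\int_0^{0.72}\frac{dR}{2\sqrt{1-R/2}}+\frac{1.097-0.72}{1.6}<0.636. \tag{14}$$

## 3. Stability of the solitary waves of the RSPE

In view of (7), the essential point is to prove that

$$B(\phi)>0\qquad\text{for all even }\phi\in X\setminus\{0\}\text{ with }\int U\phi=0. \tag{15}$$

### 3.1. Reduction of the second variation

Let $\phi=\psi'$ with $\psi$ odd. By density, we may take $\psi\in C_c^\infty$ in this subsection. Define

$$n=\epsilon+y',\qquad\eta=U\psi'-U'\psi,\qquad\zeta=\psi''+y\psi'+n\psi.$$

From (8), $U''+yU'+nU=0$, and hence $\eta'+y\eta=U\zeta$.

Where $U\neq0$, put $\Lambda=\frac34+\frac{P}{2U^2}$ and $G=-y\psi'^2-2n\psi\psi'+G_0\psi^2$, with $G_0=y'U'/U-\epsilon y$. Then

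$$\psi''^2+(\gamma-3U^2)\psi'^2+\epsilon^2\psi^2=\zeta^2-\Lambda\eta^2+G'. \tag{16}$$

Indeed, the terms containing $\psi''$ agree at once. The other coefficients agree because

$$y^2-y'-2n-\Lambda U^2=\gamma-3U^2,\qquad yn-y''+G_0+\Lambda UU'=0,\qquad n^2+G_0'-\Lambda U'^2=\epsilon^2.$$

These three relations follow from $\Lambda=\frac32-y'/U^2$ and $y''=yy'+\frac32UU'$.

To remove the singularities at the zeros of $U$, set $b=-\frac12(\Gamma_2U+\Gamma_3V)$. Differentiating (11) gives $\Gamma_2'=\Gamma_1+2y\Gamma_2-\epsilon\Gamma_3$ and $\Gamma_3'=2\Gamma_2+y\Gamma_3$. Hence $b'=yb-\frac12(\Gamma_1U+\Gamma_2V)$, and

$$b'U-bU'=2ybU-\tfrac12P.$$

The right side of (16) therefore equals

$$\zeta^2-2b\eta\zeta-\tfrac34\eta^2+(G+b\eta^2/U)'. \tag{17}$$

The last bracket is smooth. Its only possibly singular term is $U'(y'+bU')\psi^2/U$, and $y'+bU'=U(\frac34U+b'-2yb)$.

We integrate (16) on $[0,x_*]$, where $\Lambda\le1$ and $G(0)=0$, and (17) on $[x_*,\infty)$. The remaining boundary term is $-b\eta^2/U$ at $x_*$. It is nonnegative, since there

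$$-4bV=P-\Gamma_1U^2+\Gamma_3V^2\ge0.$$

By the Cauchy–Schwarz inequality for $\Gamma$ and by (13), $4b^2\le\Gamma_3P\le2/9$ on $[x_*,\infty)$. Using $2b\eta\zeta\le4b^2\zeta^2+\frac14\eta^2$, we arrive at

$$\frac12B(\phi)\ge\int_0^\infty\Big(\frac{\zeta^2}{\omega}-\eta^2\Big),\qquad\omega=\begin{cases}1,&x<x_*,\\ 9/7,&x\geq x_*.\end{cases} \tag{18}$$

### 3.2. A weighted inequality

Now let $\phi$ be as in (15). Integration by parts gives $\int_0^\infty\eta=0$. Moreover $\eta\not\equiv0$. Otherwise $\psi$ would be a multiple of $U$ near $0$, hence zero there, and the equation $\zeta=0$ would give $\psi\equiv0$.

We use a duality argument of the kind familiar from the Brascamp–Lieb variance inequality [14]. Integrals below are over $(0,\infty)$ unless stated otherwise. Put

$$\kappa=\frac{\int\rho\eta}{\int\rho},\qquad j(x)=\frac1{\rho(x)}\int_x^\infty\rho\,(\kappa-\eta).$$

Then $j'-yj+\kappa=\eta$, with $j(0)=0$ and $j(\infty)=\kappa$. It follows that

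$$\int\eta^2=-\int jU\zeta\le\Big(\int\omega U^2j^2\Big)^{1/2}\Big(\int\frac{\zeta^2}\omega\Big)^{1/2}.$$

By (18), it therefore suffices to prove $\int\omega U^2j^2<\int\eta^2$.

Let $\xi=j'+yj-\kappa$. Since $\eta^2-\xi^2=(4\kappa j-2yj^2)'+2y'j^2$,

$$\int\eta^2-\int\omega U^2j^2=2\kappa^2+\int\xi^2-\int\nu j^2,\qquad\nu=\omega U^2-2y'. \tag{19}$$

On $[0,x_*)$ we have $\nu=P-\frac12U^2\le0$. On $[x_*,\infty)$ we have $\nu=P-\frac3{14}U^2$, so $0\le\nu\le0.36$ by (13). Using (13), (14) and $P\le2(1-y)$,

$$\int_{x_*}^\infty\nu=\frac97\int_{x_*}^\infty U^2-2\big(1-y(x_*)\big)\le\frac97\int_{x_1}^\infty U^2<0.82.$$

Solving for $j$ from the origin gives

$$j(x)=\kappa H_1(x)+\int_0^x\frac{\rho(x)}{\rho(s)}\,\xi(s)\,ds,\qquad H_m(x)=\int_0^x\Big(\frac{\rho(x)}{\rho(s)}\Big)^mds.$$

On $[0,x_*]$ we have $y'\ge1-y^2$, so $y\ge\tanh x$. Thus $H_1\le\tanh x$ and $H_2\le\frac12(\tanh x+x\,\mathrm{sech}^2x)$ there. The last function is largest where $x\tanh x=1$, and its value at that point is $x/2<5/8$. Beyond $x_*$, we use $H_m'=1-myH_m$ and $y\ge4/5$. Altogether, $H_1\le5/4$ and $H_2\le5/8$ everywhere.

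Let $T$ be the map $(\sqrt2\kappa,\xi)\mapsto j$ from $\mathbb R\oplus L^2$ into $L^2([x_*,\infty),\nu\,dx)$. For $x\le s$, the symmetric kernel of $TT^*$ is

$$\tfrac12H_1(x)H_1(s)+H_2(x)\frac{\rho(s)}{\rho(x)}\le\frac{25}{32}+\frac58e^{-0.8|x-s|}.$$

Under the two bounds on $\nu$, the integral of the exponential against $\nu\,ds$ is largest when $\nu=0.36$ on an interval centered at $x$. Schur's test gives

$$\|T\|^2\le\frac{25}{32}(0.82)+\frac9{16}\big(1-e^{-0.82/0.9}\big)<0.641+0.338<1.$$

Hence (19) is positive unless $\kappa=0$ and $\xi=0$, which would give $\eta=0$. This proves (15) for all $c\ge0$.

### 3.3. Orbital stability

The remaining step is the standard Lyapunov argument [15]. It applies whenever (15) holds. By Appendix C, the flow is global and conserves

$$\mathcal F(u)=\tfrac12Q(u)-\tfrac14\int u^4+N\big(\|u\|_{L^2}^2-\|U\|_{L^2}^2\big)^2$$

for any $N>0$. The wave $U$ is a critical point of $\mathcal F$, with Hessian $B+8N\langle U,\cdot\rangle^2$. The map $\phi\mapsto U\phi$ is compact from $X$ to $L^2$. So (7) and (15) imply that, for large $N$, this Hessian is coercive on the $Q$-orthogonal complement of $U'$.

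If $d(u)$ is small, translate $u$ so as to minimize $Q(u-U)$. Then $u-U$ lies in that complement, and Taylor expansion gives

$$C^{-1}d(u)^2\le\mathcal F(u)-\mathcal F(U)\le C\,d(u)^2.$$

Conservation of $\mathcal F$ and continuity in time now give (2).

Inequality (15) also yields the slope condition. Let $\mathcal L=L-3U^2$, and note that $B(U)<0$. If $\mathcal L$ had an even null vector, $B$ would be nonpositive on a plane of even functions, contradicting (15). Thus the even function $z=\mathcal L^{-1}U$ exists. Applying (15) to $\langle z,U\rangle U-\|U\|_{L^2}^2z$ gives

$$\langle z,U\rangle^2B(U)-\|U\|_{L^2}^4\langle z,U\rangle>0.$$

Hence $\langle\mathcal L^{-1}U,U\rangle<0$. This is the quantity assumed to be nonzero in [9].

## 4. Envelope solitary waves of the RSPE

We now let $c\downarrow-2\sqrt{\alpha\beta}$, that is, $\mu=\sqrt\epsilon\to\infty$. Here a compactness argument suffices. For real $\phi\in X$, write $\phi=ae^{i\mu x}+\bar ae^{-i\mu x}$, with $\hat a(l)$ supported in $l\geq-\mu$. Then

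$$Q(\phi)=4\pi\int\sigma_\mu|\hat a|^2dl,\qquad\sigma_\mu(l)=1+l^2\Big(\frac{2\mu+l}{\mu+l}\Big)^2\ge1+l^2,$$

and $\sigma_\mu\to1+4l^2$ locally uniformly. Let $A_0=\sqrt{2/3}\,\mathrm{sech}(x/2)$, which solves $-4A''+A=3|A|^2A$.

Testing (5) with band-limited approximations of $A_0$ gives

$$\limsup Q(U)\le2\int(4A_0'^2+A_0^2). \tag{20}$$

So the envelopes $A_\mu$ of any ground states are bounded in $H^1$. Every weak limit solves the same NLS profile equation, because the terms with factors $e^{\pm2i\mu x}$ or $e^{\pm4i\mu x}$ vanish by integration by parts. By (6), $|A_\mu|\le A_\mu(0)$ and $A_\mu(0)>1/2$. The limit is therefore $A_0$. By (20) and lower semicontinuity, the convergence is strong in $L^2$, and hence uniform. Thus

$$U=2A_0(x)\cos\mu x+o(1).$$

This is the bright breather of [5] at the wavenumber $(\alpha/\beta)^{1/4}$, where the phase and group velocities coincide.

Suppose (15) fails along a sequence $\mu\to\infty$, for even $\phi_\mu\perp U$ with $Q(\phi_\mu)=1$. A subsequence of their envelopes converges weakly in $H^1$ to $a_1+ia_2$, with $a_1$ even, $a_2$ odd and $\int A_0a_1=0$. Moreover,

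$$\tfrac13\le\lim\int U^2\phi_\mu^2=\int A_0^2(6a_1^2+2a_2^2).$$

The limit is thus nonzero, and lower semicontinuity gives

$$\int\big[4a_1'^2+(1-9A_0^2)a_1^2\big]+\int\big[4a_2'^2+(1-3A_0^2)a_2^2\big]\le0.$$

These are the two linearized forms of the cubic NLS soliton. The first is positive on nonzero even functions orthogonal to $A_0$, and the second on nonzero odd functions [16]. This contradiction proves (15) for large $\epsilon$. Section 3.3 then completes the proof of the Theorem.

## 5. Conclusions & Future Challenges

We have proved that the ground states of the RSPE are orbitally stable at every nonnegative speed, which includes all speeds of the non-breathing waves studied in [5]. The envelope solitons near the lowest speed are stable as well.

The reduction (8) also controls the height of the wave. By (9) and Appendix A, $2<U(0)^2<32/9$ for $c\geq0$. In the original variables, the height lies between $\sqrt2K$ and $\frac43\sqrt2K$. It therefore grows like $c^{1/2}$, so the exponent $0.711$ fitted in [5] can describe a ground state only over a bounded range of speeds.

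Several questions remain. We have not settled the speeds $(-2+\delta_0)\sqrt{\alpha\beta}\le c<0$. The proof of (12) uses $c\geq0$, and for negative speeds the tail carries too much of the wave for the estimate of section 3.2. We have also not proved that the iteration of [5] converges to a ground state. Finally, asymptotic stability and the long-time behavior of breathers with unequal phase and group velocities are not addressed here.

## Appendix A. Positivity of the damping

We prove (10). Let

$$I=\tfrac12Q(U)=\int_0^\infty(1+y^2)U^2.$$

*An upper bound for $I$.* Let $k^2=7/8$, and take $\psi$ odd, equal to $k^{-1}\sin kx$ on $[0,\pi/2k]$. Continue it as a $C^1$ solution of $\psi''+\psi'+\epsilon\psi=0$. For $\phi=\psi'$,

$$\tfrac12Q(\phi)=\frac\pi{4k}\Big[1+\Big(k-\frac\epsilon k\Big)^2\Big]+\frac\epsilon{k^2},\qquad\int_0^\infty\phi^4\ge\frac{3\pi}{16k}>0.629.$$

The first expression is convex in $\epsilon$ and is less than $1.58$ at $\epsilon=0$ and $\epsilon=1/2$. By (5), $I\le1.58^2/0.629<4$.

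*Absence of poles.* The function $y$ is meromorphic, with $y(0)=0$. By (8) it crosses the levels $\pm1$ only upward. If it exceeds $1$, it blows up and returns from $-\infty$. While $|y|\le1$, we have $U^2\ge\frac43y'$. So a passage from $0$ to $1$ contributes at least $16/9$ to $I$, and a passage from $-1$ to $1$ at least $32/9$. In particular, there are finitely many poles, and $y\le1$ after the last one.

If $y\le1-\delta$ at a sufficiently large $x$, then (8) and $U\to0$ would make $y$ negative for all large $x$. This contradicts $R'=-2yU^2$ and $R\to0$. Hence $y\to1$. A pole would now give $I\ge16/9+32/9>4$. So $y$ is smooth, $|y|\le1$, and $R>0$.

*The first lobe.* Since $\int U=0$, the function $U$ has a first positive critical point $x_c$. Let $\psi=U-U(x_c)$ for $|x|<x_c$, and $\psi=0$ elsewhere. Then $\psi'$ is odd and is not a multiple of $U'$. Equations (4) and (7) give

$$0<B(\psi')=-2\epsilon^2U(x_c)\int_0^{x_c}\big(U-U(x_c)\big).$$

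Thus $U(x_c)<0$, and $U$ decreases on $[0,x_1]$.

Next put $Q_t=\int_{x_1}^\infty(1+y^2)U^2<I$ and $N_t=\int_{x_1}^\infty U^4$. Multiplying (4) by $W$ and integrating over $(x_1,\infty)$ gives $Q_t-N_t=y_1R_1$. The odd reflection of this part of $U$ about $x_1$ belongs to $X$. So (5) gives $N_t\le Q_t^2/I<Q_t$, and therefore $y_1>0$.

Now $y'=\frac12y^2+\frac34U^2-\frac12$. Hence $y$ increases from $0$ until $U^2=2/3$. After that, on $[0,x_1]$, it can cross zero only downward. Since $y_1>0$, we have $y>0$ on $(0,x_1]$.

*No later zero.* Let $x_0\geq0$ be the last zero of $y$. By (9), $R(x_0)\ge2$. We use the identities $(1+y^2)U^2=(1\mp y)^2U^2\mp R'$. The upper signs give

$$\int_{x_0}^\infty(1+y^2)U^2\ge R(x_0)+\frac43\int_0^1(1-y)^2dy=R(x_0)+\frac49.$$

Suppose $x_0>x_1$. The lower signs show that $[x_1,x_0]$ contributes at least $(2-R_1)_+$ to $I$. On $[0,x_1]$, write $(U,\sqrt\epsilon W)=\sqrt R(\cos\theta,\sin\theta)$. Then $R\ge R_1$ and

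$$0<\theta'=\sqrt\epsilon+y\sin\theta\cos\theta\le1+y^2.$$

So this interval contributes at least $\pi R_1/4$. In total,

$$I\ge\frac{22}9+(2-R_1)_++\frac\pi4R_1\ge\frac{22}9+\frac\pi2>4,$$

a contradiction. Hence $x_0=0$, which proves (10). It also gives $U(0)^2\le I-4/9<32/9$.

## Appendix B. Estimates on the tail

We prove (13). For $0<a\le1$, define

$$F_a=C_a\Big(h-\frac a2g\Big)^2+\frac38g^2,\qquad C_a=\frac3{2(4\epsilon+3a^2)}.$$

Along the linear system in (11), direct differentiation gives

$$F_a'-yF_a=-\tfrac32yg^2+(y-a)\,C_a\big[(\epsilon+a^2)g^2-(h-ag)^2\big],$$

and $C_a(\epsilon+a^2)\le1/2$.

Suppose $y\geq a$ on $[x,\infty)$. The right side is then at most $-(1+a/2)yg^2$. For $F_1$, the corresponding right side is at least $-(1+\frac1{2a})yg^2$. Multiplying by $\rho$ and integrating, we obtain at $x$

$$\frac{3a}{1+2a}F_1\le\Gamma\le\frac3{2+a}F_a. \tag{B1}$$

*The region $x\geq x_1$.* Let $a$ be the minimum of $y$ there. It is attained at some $x_m>x_1$, because $y'(x_1)<0$ and $y\to1$. Suppose that $a\le4/5$. Since $P\le R_1/2$, we have $0.45\le a^2\le0.64$.

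At $x_m$ we have $y'=0$, so $U^2=\frac23P=\frac23(1-a^2)$. With $r=|V/U|$, the upper bound in (B1) gives

$$\Big(\frac ra+\frac12\Big)^2\ge\frac{5+4a}{12}\Big(3+\frac{4\epsilon}{a^2}\Big).$$

The right side is affine in $\epsilon$. It exceeds $1.9$ at $\epsilon=0$. At $\epsilon=1/2$ it decreases in $a$, and so exceeds $4.18$. It is therefore larger than $\frac{19}4\epsilon+1.8$.

If $r^2\le\frac{19}4a^2\epsilon$, the left side would be at most $\frac{19}4\epsilon+\sqrt{19/8}+\frac14$, which is smaller. Hence $r^2>\frac{19}4a^2\epsilon$, and

$$R(x_m)=U^2\Big(1+\frac{r^2}\epsilon\Big)\ge\frac23(1-a^2)\Big(1+\frac{19}4a^2\Big)>0.969.$$

The last step follows from concavity in $a^2$ and the two endpoint values.

On the other hand, for $x\geq x_1$ we have $|V|\le V_1$. Thus $|U|'\le V_1-a|U|$ and $|U|<V_1/a$. Put $p=|U(x_m)|$, so that $p^2\ge0.24$ and $ap\ge0.39$. By Jensen's inequality and (12),

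$$R_1-R(x_m)=2\int_{x_1}^{x_m}yU^2\ge\int_0^p\frac{2as^2\,ds}{V_1-as}\ge\frac{\frac23ap^3}{V_1-\frac34ap}>0.139.$$

This gives $R(x_m)<0.958$, a contradiction. So $y>4/5$ on $[x_1,\infty)$. There we also have $P\le\frac32\sup_{x\geq x_1}U^2\le\frac{75}{32}V_1^2$.

*The region $x_*\le x\le x_1$.* Move left from $x_1$ for as long as $y\ge4/5$. Put $\bar C=\frac{15}{14}C_{4/5}$. Then (B1) gives

$$\tfrac12U^2\le P\le\bar C\big(V-\tfrac25U\big)^2+\tfrac{45}{112}U^2.$$

By continuity from $x_1$, this implies $V\ge r_0U$, where

$$r_0=\frac25+\sqrt{\frac{11(4\epsilon+1.92)}{180}}>0.74.$$

The upper bound for $P$ is convex in $U\in[0,V/r_0]$. Hence

$$P\le V_1^2\max\Big\{\bar C,\frac1{2r_0^2}\Big\}\le V_1^2.$$

Both $\epsilon\bar C$ and $\epsilon/(2r_0^2)$ increase with $\epsilon$, and both are below $0.317$ at $\epsilon=1/2$. As $V_1^2=\epsilon R_1$, we get $P\le0.317R_1<0.35$. Thus $y$ never reaches $4/5$, and these bounds hold on all of $[x_*,x_1]$. Also $-U'\ge1.54\,U$ there, so

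$$\int_{x_*}^{x_1}U^2\le\frac{U(x_*)^2}{3.08}\le\frac23P(x_*).$$

*The remaining bounds.* On $[x_*,\infty)$, (B1) with $a=4/5$ gives $P\ge\frac{12}{13}\cdot\frac38U^2=\frac9{26}U^2$ and $\Gamma_3\le\bar C$. If $\epsilon\ge1/5$, then $\Gamma_3P\le0.591\cdot0.36<2/9$. If $\epsilon\le1/5$, then (12) gives

$$\Gamma_3P\le\tfrac{75}{32}(\epsilon\bar C)R_1\le\tfrac{75}{32}(0.119)(0.686)<\tfrac29.$$

This completes the proof of (13).

## Appendix C. The Cauchy problem

Write (1) as $u_t+\beta u_{xxx}+\alpha\partial_x^{-1}u=-(u^3)_x$. Its linear group $S(t)$ is unitary on $X$. For $T\le1$, set

$$\|u\|_Y=\|u\|_{L^\infty_TX}+\|u_{xx}\|_{L^\infty_xL^2_T}+\|u\|_{L^4_xL^\infty_T}+\|u_x\|_{L^8_{x,T}}.$$

For the Airy group, the smoothing, maximal and Strichartz estimates of Kenig, Ponce and Vega [17] bound the last three norms by the $H^1$ norm of the data. Treat $\alpha\partial_x^{-1}S(t)\phi$, which is bounded in $H^1$, as a forcing term in the Airy equation. This gives $\|S(t)\phi\|_Y\le C\|\phi\|_X$.

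For the nonlinear term, we have

$$\|u^2u_{xx}\|_{L^2_{x,T}}\le\|u\|_{L^4_xL^\infty_T}^2\|u_{xx}\|_{L^\infty_xL^2_T},\qquad\|uu_x^2\|_{L^2_{x,T}}\le\|u\|_{L^\infty_{x,T}}\|u_x\|_{L^4_{x,T}}^2.$$

Hence $\|(u^3)_x\|_{L^1_TX}\le CT^{1/2}\|u\|_Y^3$, with the corresponding estimate for differences. The contraction principle gives a unique solution in $C([0,T];X)\cap Y$, depending continuously on the data, with $T$ determined by $\|u_0\|_X$.

The same estimates propagate higher regularity. By approximation, the solution therefore conserves $\int u^2$ and $\int[\beta u_x^2+\alpha(\partial_x^{-1}u)^2-\frac12u^4]$. Together with $\int u^4\le\|u\|_{L^2}^3\|u_x\|_{L^2}$, these quantities bound $\|u\|_X$. The solution is thus global.

## References

1. T. Schäfer and C. E. Wayne, *Physica D* **196** (2004) 90.
2. A. Sakovich and S. Sakovich, *J. Phys. A* **39** (2006) L361.
3. N. Costanzino, V. Manukian and C. K. R. T. Jones, *SIAM J. Math. Anal.* **41** (2009) 2088.
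4. V. Manukian, N. Costanzino, C. K. R. T. Jones and B. Sandstede, *J. Dyn. Diff. Eq.* **21** (2009) 607.
5. Y. Shen, T. P. Horikis, P. G. Kevrekidis and D. J. Frantzeskakis, Traveling waves of the regularized short pulse equation, arXiv:1403.1651.
6. S. Levandosky and Y. Liu, *SIAM J. Math. Anal.* **38** (2006) 985.
7. S. Levandosky, *Anal. Math. Phys.* **2** (2012) 407.
8. Y. Liu and M. Ohta, *Proc. Amer. Math. Soc.* **136** (2008) 511.
9. I. Posukhovskyi and A. Stefanov, On the ground states of the Ostrovskyi equation and their stability, arXiv:1810.04224.
10. F. Han and Y. Gao, *Proc. Roy. Soc. Edinburgh A* (2024), doi:10.1017/prm.2024.86.
11. E. Lenzmann and J. Sok, arXiv:1805.06294.
12. L. Bugiera, E. Lenzmann and J. Sok, arXiv:1908.06774.
13. L. A. Peletier and W. C. Troy, *Spatial Patterns* (Birkhäuser, 2001).
14. H. J. Brascamp and E. H. Lieb, *J. Funct. Anal.* **22** (1976) 366.
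15. M. Grillakis, J. Shatah and W. Strauss, *J. Funct. Anal.* **74** (1987) 160.
16. M. I. Weinstein, *SIAM J. Math. Anal.* **16** (1985) 472.
17. C. E. Kenig, G. Ponce and L. Vega, *Comm. Pure Appl. Math.* **46** (1993) 527.
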